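\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dom}{\mathscr{O}}
\newcommand{\lp}{\mathcal{P}}
\newcommand{\inner}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of High Order Smoothness for Navier-Stokes Equations with Stochastic Lie Transport on Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goodair has shown that the Navier-Stokes equation with Stratonovich transport and stretching noise and dissipation $A^{m-1}$, $m \geq 2$, posed on a convex planar domain with the free boundary condition, has a global strong solution in $C([0,T];W^{m,2}) \cap L^2([0,T];W^{2m-1,2})$. We give a short proof of this theorem. The curl carries the whole problem isometrically to a scalar Dirichlet problem. There the noise estimate requires one integration by parts if $m=2$, and no cancellation at all if $m \geq 3$. The classical theorem on monotone SPDEs solves a truncated equation, and a single stability estimate both removes the truncation and gives uniqueness. The argument applies to every smooth bounded simply connected domain, under weaker assumptions on the noise.
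\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper studies an incompressible viscous fluid in a smooth bounded domain $\dom \subset \R^2$, subject to Holm's Stochastic Advection by Lie Transport (SALT) \cite{Holm}. With the pressure projected out, the velocity obeys
\begin{equation} \label{strat}
u_t = u_0 - \int_0^t \lp\mathcal{L}_{u_s}u_s \, ds - \nu\int_0^t A^{\beta}u_s \, ds - \int_0^t \lp Bu_s \circ d\mathcal{W}_s .
\end{equation}
Here $\mathcal{L}_uu = (u\cdot\nabla)u$, $\lp$ is the Leray Projector, $A = -\lp\Delta$ is the Stokes Operator, and $B$ transports and stretches the velocity along given vector fields $(\xi_i)$. The exponent $\beta = 1$ gives the Navier-Stokes equation and larger integers give its hyperdissipative versions. The boundary condition is
\begin{equation} \label{free}
u \cdot \mathbf{n} = 0, \qquad \curl u = 0 \qquad \text{on } \partial\dom .
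\end{equation}
This is the `free' condition, that is, the Navier condition whose friction coefficient $\alpha$ is twice the curvature $\kappa$.

Gradient noise makes regularity at a boundary delicate even for linear scalar equations, where compatibility conditions on the coefficients are needed; see Flandoli \cite{Flandoli} and Du \cite{Du20,Du26}. For fluids one also has to deal with $\lp$, which does not commute with derivatives on a bounded domain. Goodair constructed strong solutions of the It\^o form under Navier conditions in \cite{GNavier}. In \cite{GHigh} he treated (\ref{strat}), (\ref{free}) on convex domains, and proved that for $\beta = m-1$ an initial condition in $D(A^{\frac m2})$ generates a global strong solution which is continuous in that space. This is the theorem that we prove again.

The proof in \cite{GHigh}, the only one known to us, is carried out on the velocity. The spaces $D(A^{\frac k2})$ are analysed through elliptic estimates for the Stokes system and a Green's identity with a boundary term, which is where convexity enters. The noise is then commuted through powers of $A$ to cancel derivatives at every order. One abstract existence theory provides a global solution of lower regularity, a second provides a local solution of full regularity with a blow-up criterion, and the two solutions are identified. An abstract conversion theorem finally gives the Stratonovich form. The noise estimates were later sharpened in \cite{GClosed}, but on the torus, where $\lp$ does commute with derivatives.

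Three observations replace these steps. The first is that on a simply connected domain the curl is a unitary map from $D(A^{\frac{k+1}{2}})$ onto $H_k = D(\Lambda^{\frac k2})$, where $\Lambda$ is the scalar Dirichlet Laplacian. It removes both the projector and the stretching term, and no theory of the Stokes system is needed. The second is that the three spaces in the theorem become the Gelfand triple
\[ H_{2\beta} \subset H_\beta \subset L^2 . \]
The drift therefore only has to lie in $L^2$, and the solution can be constructed at its final regularity in one step. For $\beta \geq 2$ the noise terms are of lower order than the dissipation, so \emph{the theorem needs no high order cancellation}. The third is that the enstrophy balance holds path by path, and the quantity which it controls, $\int\norm{\curl u}_{H_\beta}^2dt$, is exactly the Gr\"onwall exponent in the $H_\beta$ estimate for the difference of two solutions. Since zero is a solution, this one estimate gives both uniqueness and the absence of blow-up.

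The tools are all known. Using (\ref{free}) as a Dirichlet condition on the vorticity is classical, see Lions \cite{Lions}, and it appears with noise in \cite{BF,GNavier}. That SALT noise acts on the planar vorticity by pure transport is part of Holm's model \cite{Holm,LC}. The identities $\curl \lp = \curl$ and $\curl B_i = \xi_i\cdot\nabla\curl$ are found in \cite{GNavier,GHigh}, and in \cite{GHigh} they serve to check the boundary values of the noise. Truncation and Gelfand triples centred on a Sobolev space are standard devices (for the latter see, for example, \cite{AV}), and the exponential weight in Lemma \ref{apriori} is the one commonly credited to Schmalfuss \cite{Schmalfuss}. Our contribution is to show that these tools suffice.

To summarise, let $\dom$ be smooth, bounded and simply connected, let $m \geq 2$ and $\beta = m-1$, and let $(\xi_i)$ satisfy (\ref{xi}) below. We prove the following.
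\begin{enumerate}
\item For any $\mathcal{F}_0$-measurable $u_0$ in $D(A^{\frac m2})$, with no moment assumption, the It\^o form of (\ref{strat}) has a unique solution with paths in $C([0,T];D(A^{\frac m2})) \cap L^2([0,T];D(A^{\frac{2m-1}{2}}))$. This is Theorem \ref{main ito}.
\item This solution satisfies (\ref{strat}) in $L^2$. This is Theorem \ref{main strat}.
\end{enumerate}
These statements contain the main results of \cite{GHigh}, namely Theorems 3.1, 3.4 and 3.5 in the arXiv numbering. We do not treat the supplementary result of that paper on the torus. Beyond basic facts on Sobolev spaces and stochastic integrals, the proof quotes two textbook results: elliptic regularity for the Dirichlet Laplacian, and the existence theorem for globally monotone SPDEs. The paper is laid out as follows.
\begin{itemize}
\item Section \ref{sec prelim} fixes the notation, the assumptions and the meaning of the equation.
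\item Section \ref{sec vorticity} passes to the vorticity, proves the estimates and solves the scalar equation.
\item Section \ref{sec main} states the main theorems and deduces them.
\item Section \ref{app monotone}, the first appendix, states the quoted existence theorem. Section \ref{app noise}, which is not used in the proof, shows that the high order noise estimates of \cite{GHigh} also follow from the change of variables, and without loss of derivatives.
\end{itemize}

\section{Preliminaries} \label{sec prelim}

\subsection{Elementary Notation}

Throughout, $\dom \subset \R^2$ is a smooth, bounded and simply connected domain, so that $\partial\dom$ is connected. We fix $\nu, T > 0$ and an integer $m \geq 2$, and put $\beta := m-1$. The Lebesgue and Sobolev spaces $L^p$, $W^{k,p}$, $W^{k,2}_0$ over $\dom$ may be scalar or vector valued, and $\inner{\cdot}{\cdot}$, $\norm{\cdot}$ refer to $L^2$. For a vector field $f = (f^1,f^2)$ and a scalar $\psi$ we write
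\[ \curl f = \partial_1f^2 - \partial_2f^1, \qquad f^\perp = (f^2,-f^1), \qquad \nabla^\perp\psi = (\nabla\psi)^\perp . \]
Thus $\curl (f^\perp) = -\dive f$ and $\curl\nabla^\perp = -\Delta$. Constants $c$ may change from line to line, and depend only on $\dom$, $m$, $\nu$ and the sum in (\ref{xi}).

On a filtered probability space $(\Omega,\mathcal{F},(\mathcal{F}_t),\mathbb{P})$ with the usual conditions, $\mathcal{W} = \sum_i e_iW^i$ is a Cylindrical Brownian Motion over a Hilbert space $\mathfrak{U}$ with orthonormal basis $(e_i)$. The space of Hilbert-Schmidt operators from $\mathfrak{U}$ to $H$ is $\mathscr{L}^2(\mathfrak{U};H)$.

\subsection{Functional Framework}

Let $L^2_\sigma$ be the $L^2$ closure of the smooth, compactly supported, divergence-free fields. Let $\lp$ be the orthogonal projection onto it, and $\bar{W}^{1,2}_\sigma := W^{1,2}\cap L^2_\sigma$. For $v \in L^2_\sigma \cap L^\infty$ and scalars $f,g \in W^{1,2}$,
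\begin{equation} \label{skew}
\inner{v\cdot\nabla f}{g} = -\inner{f}{v\cdot\nabla g}.
\end{equation}
Indeed $\inner{v}{\nabla(fg)} = 0$ for $f,g \in C^\infty(\bar\dom)$, and such functions are dense. The Stokes Operator is
\[ A := -\lp\Delta, \qquad D(A) := \{ f \in W^{2,2}\cap L^2_\sigma : \curl f \in W^{1,2}_0 \}. \]
We shall see in Lemma \ref{dictionary} that it is positive and self-adjoint with compact inverse. Its powers are then defined by expansion in any orthonormal basis of eigenfunctions, and $D(A^s)$ carries the inner product $\inner{f}{g}_{A^s} = \inner{A^sf}{A^sg}$.

Let $\Lambda$ be the operator $-\Delta$ on scalar functions, with domain $W^{2,2}\cap W^{1,2}_0$. For integers $k \geq 0$ set
\[ H_k := D(\Lambda^{\frac k2}), \qquad \inner{w}{z}_k := \langle\Lambda^{\frac k2}w,\Lambda^{\frac k2}z\rangle, \qquad \norm{w}_k^2 := \inner{w}{w}_k . \]
In particular $H_0 = L^2$, $H_1 = W^{1,2}_0$ and $\norm{w}_1 = \norm{\nabla w}$. We use elliptic regularity in the form of \cite{Thomee} Lemma 3.1:
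\begin{equation} \label{elliptic}
H_k = \{ w \in W^{k,2} : \Delta^jw = 0 \text{ on } \partial\dom \text{ for } 0 \leq j < k/2 \},
\end{equation}
and on this space $\norm{\cdot}_k$ is equivalent to the $W^{k,2}$ norm. It follows that $W^{k,2}_0 \subset H_k$, that the eigenfunctions of $\Lambda$ lie in $C^\infty(\bar\dom)$, and that the Biot-Savart operator
\[ K := \nabla^\perp\Lambda^{-1} \]
is bounded from $H_k$ to $W^{k+1,2}$. Note that $\curl Kw = w$.

\subsection{Stochastic Navier-Stokes Equations}

Our standing assumption on the noise is
\begin{equation} \label{xi}
\xi_i \in L^2_\sigma \cap W^{m-1,2}_0 \cap W^{m+1,\infty}, \qquad \sum_{i=1}^\infty \norm{\xi_i}_{W^{m+1,\infty}}^2 < \infty .
\end{equation}
For a vector field $f$ and a scalar $w$, define
\[ B_if := (\xi_i\cdot\nabla)f + \sum_{j=1}^2 f^j\nabla\xi_i^j, \qquad (Bf)e_i := B_if, \qquad L_iw := \xi_i\cdot\nabla w . \]
The It\^o form of (\ref{strat}) is
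\begin{equation} \label{ito}
u_t = u_0 - \int_0^t \lp\mathcal{L}_{u_s}u_s\,ds - \nu\int_0^t A^{m-1}u_s\,ds + \frac12\int_0^t\sum_{i=1}^\infty \lp B_i^2u_s\,ds - \int_0^t \lp Bu_s\,d\mathcal{W}_s .
\end{equation}
The Stratonovich integral has its usual meaning, as in \cite{GCalculus} Subsection 2.1. Each $\lp B_iu$ must be a continuous semimartingale in $L^2_\sigma$, and
\begin{equation} \label{def strat}
\int_0^t \lp Bu_s\circ d\mathcal{W}_s := \int_0^t \lp Bu_s\,d\mathcal{W}_s + \frac12\sum_{i=1}^\infty [\lp B_iu,W^i]_t ,
\end{equation}
where the series of cross-variations must converge in $L^2(\Omega;L^2_\sigma)$ after localisation.

\section{The Vorticity Equation in a Variational Framework} \label{sec vorticity}

Subsection \ref{sub powers} identifies the velocity spaces with the spaces $H_k$. Subsection \ref{sub estimates} translates and estimates the terms of the equation, and Subsection \ref{sub scalar} solves it.

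\subsection{Powers of the Stokes Operator through the Curl} \label{sub powers}

\begin{lemma} \label{dictionary}
For every vector field $f \in W^{1,2}$,
\begin{equation} \label{leray}
\lp f = K\curl f .
\end{equation}
The operator $A$ is positive and self-adjoint with compact inverse, and $D(A^{\frac12}) = \bar{W}^{1,2}_\sigma$. For each integer $k \geq 0$, the map $K : H_k \to D(A^{\frac{k+1}{2}})$ is unitary with inverse $\curl$, and $A^kK = K\Lambda^k$ on $H_{2k}$.
\end{lemma}

\begin{proof}
The map $\nabla^\perp$ is an isometry from $H_1$ into $L^2_\sigma$. A smooth, compactly supported, divergence-free field has a stream function which is constant near the connected set $\partial\dom$, and we may take the constant to be zero. Hence $\nabla^\perp : H_1 \to L^2_\sigma$ is unitary.

If $g \in W^{1,2}$ and $\psi \in H_1$ then $\langle g,\nabla^\perp\psi\rangle = \inner{\curl g}{\psi}$, so curl-free fields are orthogonal to $L^2_\sigma$. As $f - K\curl f$ is curl-free and $K\curl f \in L^2_\sigma$, we obtain (\ref{leray}). In particular $f = K\curl f$ on $\bar{W}^{1,2}_\sigma$, whence $\bar{W}^{1,2}_\sigma = KH_0$ and $D(A) = KH_1 = \nabla^\perp H_3$.

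For $\psi \in H_3$ the field $-\Delta\nabla^\perp\psi = \nabla^\perp\Lambda\psi$ already lies in $L^2_\sigma$, so $A\nabla^\perp\psi = \nabla^\perp\Lambda\psi$. Thus $A$ is unitarily equivalent, through $\nabla^\perp$, to $\Lambda$ acting in $H_1$ with domain $H_3$. The latter operator is positive and self-adjoint with compact inverse. The equivalence passes to all powers, so $\nabla^\perp : H_{k+2} \to D(A^{\frac{k+1}{2}})$ is unitary. It remains to compose with the unitary map $\Lambda^{-1} : H_k \to H_{k+2}$.
\end{proof}

Since $K : H_k \to W^{k+1,2}$ and $\curl : W^{k+1,2} \to W^{k,2}$ are bounded, the norm of $D(A^{\frac{k+1}{2}})$ is equivalent to the $W^{k+1,2}$ norm.

\subsection{Estimates on the Noise and the Nonlinear Term} \label{sub estimates}

For $0 \leq k \leq \beta$, the operator $L_i$ maps $W^{k+1,2}$ into $W^{k,2}_0 \subset H_k$, and
\begin{equation} \label{mapping}
\norm{L_iw}_k \leq c\norm{\xi_i}_{W^{k,\infty}}\norm{w}_{W^{k+1,2}} .
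\end{equation}
Indeed, the Leibniz rule gives this bound for the $W^{k,2}$ norm. If $w \in C^\infty(\bar\dom)$ then $L_iw \in W^{k,2}_0$ because $\xi_i \in W^{k,2}_0$, and the general case follows by density. Now define
\[ Sw := -\nu\Lambda^\beta w + \frac12\sum_{i=1}^\infty L_i^2w, \qquad (Gw)e_i := -L_iw, \qquad N(w) := Kw\cdot\nabla w . \]
As $2 \leq \beta+1 \leq 2\beta$, it follows from (\ref{xi}) and (\ref{mapping}) that $S : H_{2\beta} \to L^2$ and $G : H_{2\beta} \to \mathscr{L}^2(\mathfrak{U};H_\beta)$ are bounded. Moreover $\norm{Kw}_{L^\infty} \leq c\norm{Kw}_{W^{2,2}} \leq c\norm{w}_1$. Together with (\ref{skew}) this gives, for $w,z \in H_\beta$,
\begin{equation} \label{nonlinear}
\norm{N(w)-N(z)} \leq c\big(\norm{w}_\beta + \norm{z}_\beta\big)\norm{w-z}_\beta, \qquad \inner{N(w)}{w} = 0 .
\end{equation}
These operators are the terms of (\ref{ito}) written in the vorticity.

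\begin{lemma} \label{translation}
Let $w \in H_2$ and $u = Kw$. Then
\[ \lp\mathcal{L}_uu = KN(w), \qquad \lp B_iu = KL_iw, \qquad \lp B_i^2u = (\lp B_i)^2u = KL_i^2w . \]
\end{lemma}

\begin{proof}
For any vector field $f \in W^{2,2}$, comparing components shows that
\[ B_if = \nabla(\xi_i\cdot f) - (\curl f)\,\xi_i^\perp, \qquad \mathcal{L}_uu = \tfrac12\nabla|u|^2 - w\,u^\perp . \]
As $\xi_i$ and $u$ are divergence-free, $\curl B_if = L_i\curl f$ and $\curl\mathcal{L}_uu = N(w)$. By (\ref{leray}) we have the first identity, and also $\lp B_if = KL_i\curl f$. Apply this to $f = u$, and then to $f = B_iu$ and $f = \lp B_iu = KL_iw$. The last two fields lie in $W^{2,2}$, and both have curl $L_iw$.
\end{proof}

The next inequality is the only further estimate on the noise that we need.

\begin{lemma} \label{coercive}
For all $w \in H_{2\beta}$ and $f \in L^2$,
\[ 2\langle Sw+f,\Lambda^\beta w\rangle + \sum_{i=1}^\infty\norm{L_iw}_\beta^2 \leq c\big(\norm{w}_\beta^2 + \norm{f}^2\big) - \nu\norm{w}_{2\beta}^2 . \]
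\end{lemma}

\begin{proof}
The left side equals $-2\nu\norm{w}_{2\beta}^2 + 2\langle f,\Lambda^\beta w\rangle + \sum_i I_i$, where $I_i := \langle L_i^2w,\Lambda^\beta w\rangle + \norm{L_iw}_\beta^2$. By (\ref{xi}) and Young's Inequality it suffices to show that
\begin{equation} \label{Ii}
I_i \leq c\norm{\xi_i}_{W^{m,\infty}}^2\norm{w}_\beta\norm{w}_{2\beta} .
\end{equation}
Suppose first that $\beta \geq 2$. We estimate the two terms separately by (\ref{mapping}), obtaining
\[ I_i \leq c\norm{\xi_i}_{W^{\beta,\infty}}^2\big(\norm{w}_2\norm{w}_{2\beta} + \norm{w}_{\beta+1}^2\big). \]
Since $\norm{w}_{\beta+1}^2 = \langle\Lambda w,\Lambda^\beta w\rangle \leq \norm{w}_2\norm{w}_{2\beta}$ and $\norm{w}_2 \leq c\norm{w}_\beta$, this gives (\ref{Ii}).

Now let $\beta = 1$. Both sides of (\ref{Ii}) are continuous on $H_2$, so we may take $w$ to be a finite sum of eigenfunctions of $\Lambda$. Then $L_iw \in W^{2,2}\cap W^{1,2}_0$, so $\norm{L_iw}_1^2 = -\inner{L_iw}{\Delta L_iw}$. Using (\ref{skew}) in the other term,
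\[ I_i = \inner{L_iw}{L_i\Delta w - \Delta L_iw} = -\Big\langle L_iw,\ \Delta\xi_i\cdot\nabla w + 2\sum_{j=1}^2\partial_j\xi_i\cdot\nabla\partial_jw\Big\rangle , \]
and (\ref{Ii}) follows from Cauchy-Schwarz.
\end{proof}

\subsection{Strong Solutions of the Vorticity Equation} \label{sub scalar}

We now solve
\begin{equation} \label{vort}
w_t = w_0 + \int_0^t\big(Sw_s - N(w_s)\big)ds - \sum_{i=1}^\infty\int_0^t L_iw_s\,dW^i_s .
\end{equation}

\begin{definition} \label{def solution}
Let $\tau \leq T$ be a stopping time. A solution up to $\tau$ is an adapted $H_\beta$-valued process $w$ which, almost surely, has paths in $C([0,T];H_\beta)\cap L^2([0,T];H_{2\beta})$ and satisfies (\ref{vort}) in $L^2$ for all $t \leq \tau$.
\end{definition}

As usual, when $w$ is regarded as an $H_{2\beta}$-valued process it is set to zero on the $dt\otimes\mathbb{P}$-null set where $w \notin H_{2\beta}$. It is then progressively measurable in $H_{2\beta}$, since its eigenfunction coefficients are progressively measurable. Below, conditional expectations of non-negative variables are taken in $[0,\infty]$, so no moments are required.

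\begin{lemma} \label{apriori}
If $w$ and $z$ are solutions up to $\tau$, with initial values $w_0$ and $z_0$, then almost surely
\begin{gather}
\norm{w_\tau}^2 + 2\nu\int_0^\tau\norm{w_s}_\beta^2\,ds = \norm{w_0}^2, \label{enstrophy}\\
\E\big(\norm{w_\tau - z_\tau}_\beta^2 \,\big|\, \mathcal{F}_0\big) \leq e^{c(T + \norm{w_0}^2 + \norm{z_0}^2)}\norm{w_0 - z_0}_\beta^2 . \label{stability}
\end{gather}
\end{lemma}

\begin{proof}
Put $y = w - z$ and $f = N(z) - N(w)$. For $k \in \{0,\beta\}$ and $t \leq \tau$ we have
\begin{equation} \label{energy}
\norm{y_t}_k^2 = \norm{y_0}_k^2 + \int_0^t\Big(2\langle Sy+f,\Lambda^ky\rangle + \sum_i\norm{L_iy}_k^2\Big)ds - 2\sum_i\int_0^t\inner{L_iy}{y}_k dW^i_s .
\end{equation}
To see this, apply the finite dimensional It\^o Formula to the projection of $y$ onto the first $j$ eigenfunctions of $\Lambda$, and let $j \to \infty$. The ordinary and stochastic dominated convergence theorems apply, because $\norm{Sy+f}\norm{y}_{2k}$ and $(1+\norm{y}_k^2)\sum_i\norm{L_iy}_k^2$ are almost surely integrable on $[0,T]$.

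First take $k = 0$, with the zero solution in place of $z$. By (\ref{skew}) and (\ref{nonlinear}), each of $\inner{L_iw}{w}$, $\inner{L_i^2w}{w} + \norm{L_iw}^2$ and $\inner{N(w)}{w}$ vanishes. This leaves (\ref{enstrophy}).

Next take $k = \beta$. By Lemma \ref{coercive} and (\ref{nonlinear}), the integrand of the time integral in (\ref{energy}) is at most $g\norm{y}_\beta^2$, where $g := c(1 + \norm{w}_\beta^2 + \norm{z}_\beta^2)$. The product rule then gives
\[ e^{-\int_0^t g\,ds}\norm{y_t}_\beta^2 \leq \norm{y_0}_\beta^2 + M_t, \qquad t \leq \tau, \]
for a continuous local martingale $M$ with $M_0 = 0$. Localising $M$, conditioning on $\mathcal{F}_0$ and using Fatou's Lemma, we find that
\[ \E\big(e^{-\int_0^\tau g\,ds}\norm{y_\tau}_\beta^2 \,\big|\, \mathcal{F}_0\big) \leq \norm{y_0}_\beta^2 . \]
By (\ref{enstrophy}) for $w$ and for $z$, we have $\int_0^\tau g\,ds \leq c(T + \norm{w_0}^2 + \norm{z_0}^2)$. This bound is $\mathcal{F}_0$-measurable, so (\ref{stability}) follows.
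\end{proof}

\begin{proposition} \label{scalar}
For every $\mathcal{F}_0$-measurable $w_0 : \Omega \to H_\beta$, equation (\ref{vort}) has a solution up to $T$. Any two such solutions are indistinguishable.
\end{proposition}

\begin{proof}
Uniqueness follows from (\ref{stability}) with $\tau = t$ and the continuity of paths.

For $n \in \N$ let $\pi_n$ be the radial projection onto the closed ball of radius $n$ in $H_\beta$. It is $1$-Lipschitz, so by (\ref{nonlinear}) the map $N\circ\pi_n : H_\beta \to L^2$ is globally Lipschitz. We apply Theorem \ref{monotone} with
\[ V = H_{2\beta}, \qquad H = H_\beta, \qquad V^* = L^2, \qquad \inner{f}{w}_{V^*\times V} = \langle f,\Lambda^\beta w\rangle, \qquad F = S - N\circ\pi_n , \]
and $G$ as above. Its hypothesis (\ref{mono}) is Lemma \ref{coercive} for the function $w - z$, with $f = N(\pi_nz) - N(\pi_nw)$. We obtain a process $w^n$ which solves (\ref{vort}) with $N\circ\pi_n$ in place of $N$, starting from the bounded initial value $\pi_nw_0$. It is a solution of (\ref{vort}) itself up to
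\[ \tau_n := T \wedge \inf\{t : \norm{w^n_t}_\beta \geq n\}. \]

We use (\ref{stability}) twice. Comparing $w^n$ with the zero solution, and noting that $\pi_n$ increases neither $\norm{\cdot}$ nor $\norm{\cdot}_\beta$, we get
\[ \mathbb{P}(\tau_n < T \,|\, \mathcal{F}_0) \leq n^{-2}e^{c(T + \norm{w_0}^2)}\norm{w_0}_\beta^2 . \]
The right side is summable in $n$, so almost surely $\tau_n = T$ for all large $n$. Comparing $w^n$ with $w^{n+1}$ at the times $t\wedge\tau_n\wedge\tau_{n+1}$, we see that they agree on $[0,\tau_n\wedge\tau_{n+1}]$, almost surely on the event $\{\norm{w_0}_\beta \leq n\} \in \mathcal{F}_0$.

Hence, almost surely, the whole path $w^n$ is independent of $n$ for large $n$. The limit $w$ is adapted, starts from $w_0$ and has the required path regularity. By the locality of stochastic integrals it satisfies (\ref{vort}) almost surely on each event $\{\tau_n = T,\ w = w^n \text{ on } [0,T]\}$. The union of these events has probability one.
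\end{proof}

\section{Existence of Strong Solutions} \label{sec main}

We now return to the velocity, first in It\^o form and then in Stratonovich form.

\subsection{Strong Solutions of the It\^o Equation}

\begin{theorem} \label{main ito}
Let $\dom$ be smooth, bounded and simply connected, let $m \geq 2$, and assume (\ref{xi}). Let $u_0 : \Omega \to D(A^{\frac m2})$ be $\mathcal{F}_0$-measurable. Then there is an adapted process $u$, progressively measurable in $D(A^{\frac{2m-1}{2}})$,\footnote{With the convention following Definition \ref{def solution}. Some such convention is needed, here as in \cite{GHigh}, because $u_0$ need not belong to this space.} such that almost surely
\[ u \in C\big([0,T];D(A^{\frac m2})\big)\cap L^2\big([0,T];D(A^{\frac{2m-1}{2}})\big) \subset C\big([0,T];W^{m,2}\big)\cap L^2\big([0,T];W^{2m-1,2}\big) \]
and (\ref{ito}) holds in $\bar{W}^{1,2}_\sigma$ for all $t \in [0,T]$. Any two such processes are indistinguishable.
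\end{theorem}

\begin{proof}
By Lemma \ref{dictionary}, $K$ is an isomorphism from $H_{2\beta}$, $H_\beta$ and $L^2$ onto $D(A^{\frac{2m-1}{2}})$, $D(A^{\frac m2})$ and $\bar{W}^{1,2}_\sigma$ respectively. By Lemmas \ref{dictionary} and \ref{translation}, for $w \in H_{2\beta}$ and $u = Kw$,
\[ K\big(Sw - N(w)\big) = -\lp\mathcal{L}_uu - \nu A^{m-1}u + \frac12\sum_{i=1}^\infty\lp B_i^2u, \qquad KL_iw = \lp B_iu . \]
Bounded linear maps commute with Bochner and It\^o integrals. Therefore $u$ has the stated properties if and only if $w = \curl u$ is a solution of (\ref{vort}) up to $T$ with $w_0 = \curl u_0$. Now apply Proposition \ref{scalar}.
\end{proof}

\subsection{Strong Solutions of the Stratonovich Equation}

\begin{theorem} \label{main strat}
Almost surely, the process $u$ of Theorem \ref{main ito} satisfies (\ref{strat}), with $\beta = m-1$, in $L^2_\sigma$ for all $t \in [0,T]$.
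\end{theorem}

\begin{proof}
By (\ref{ito}), $u$ is a continuous semimartingale in $\bar{W}^{1,2}_\sigma$, and $\lp B_i$ is bounded and linear from this space to $L^2_\sigma$. So $\lp B_iu$ is a continuous semimartingale in $L^2_\sigma$, with local martingale part $-\sum_j\int_0^\cdot\lp B_i\lp B_ju_s\,dW^j_s$. By Lemma \ref{translation},
\[ [\lp B_iu,W^i]_t = -\int_0^t(\lp B_i)^2u_s\,ds = -\int_0^t\lp B_i^2u_s\,ds . \]
We have $\norm{\lp B_i^2u} \leq c\norm{\xi_i}_{W^{2,\infty}}^2\norm{u}_{W^{2,2}}$, and $u$ is continuous in $W^{2,2}$. The sum over $i$ therefore converges almost surely, uniformly in $t$. It also converges in $L^2(\Omega;L^2_\sigma)$ if we stop at the first time that $\norm{u}_{W^{2,2}} \geq n$. Substituting into (\ref{def strat}) shows that the last two terms of (\ref{ito}) add up to $-\int_0^t\lp Bu_s\circ d\mathcal{W}_s$.
\end{proof}

\begin{remark}
Let us match these statements with Theorems 3.1 and 3.4 of \cite{GHigh}; Theorem 3.5 there is the case $m = 2$.
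\begin{enumerate}
\item In \cite{GHigh} the domain is convex, hence simply connected.
\item The assumptions there are $\xi_i \in L^2_\sigma\cap W^{m+1,2}_0\cap W^{m+3,\infty}$ and $\sum_i\norm{\xi_i}_{W^{m+2,\infty}}^2 < \infty$, which imply (\ref{xi}).
\item The boundary condition there is written as $f\cdot\mathbf{n} = 0$ and $2(Df)\mathbf{n}\cdot\iota + 2\kappa f\cdot\iota = 0$, where $Df$ is the symmetric gradient and $\mathbf{n}$, $\iota$ are the unit normal and tangent. For $f \in W^{2,2}$ with $f\cdot\mathbf{n} = 0$ one has $2(Df)\mathbf{n}\cdot\iota + 2\kappa f\cdot\iota = \curl f$ on $\partial\dom$, by \cite{CMR} Lemma 2.1. So the space $\bar{W}^{2,2}_{2\kappa}$ of \cite{GHigh} is our $D(A)$, and the operator $A$ and its powers are the same.
\end{enumerate}
\end{remark}

\section{Appendix I: Monotone SPDEs} \label{app monotone}

The following is a special case of the theorem of Pardoux \cite{Pardoux} and of Krylov and Rozovskii \cite{KR}.

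\begin{theorem} \label{monotone}
Let $V \subset H \subset V^*$ be a Gelfand triple of separable Hilbert spaces. Let $F : V \to V^*$ be Lipschitz with $F(0) = 0$, and let $G : V \to \mathscr{L}^2(\mathfrak{U};H)$ be bounded and linear. Suppose that there are $C,\gamma > 0$ such that for all $w,z \in V$,
\begin{equation} \label{mono}
2\inner{F(w)-F(z)}{w-z}_{V^*\times V} + \norm{G(w-z)}_{\mathscr{L}^2(\mathfrak{U};H)}^2 \leq C\norm{w-z}_H^2 - \gamma\norm{w-z}_V^2 .
\end{equation}
Then for every $X_0 \in L^2(\Omega,\mathcal{F}_0;H)$ there is an adapted process $X$ which, almost surely, has paths in $C([0,T];H)\cap L^2([0,T];V)$ and satisfies
\[ X_t = X_0 + \int_0^tF(X_s)\,ds + \int_0^tGX_s\,d\mathcal{W}_s \qquad \text{in } V^*, \text{ for all } t \in [0,T]. \]
\end{theorem}

\begin{proof}
This is \cite{PR} Theorem 4.2.4 with exponent $2$. Hemicontinuity and linear growth hold because $F$ is Lipschitz. Weak monotonicity follows from (\ref{mono}), and coercivity is (\ref{mono}) with $z = 0$.
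\end{proof}

\section{Appendix II: High Order Noise Estimates} \label{app noise}

We did not need Propositions 2.14 and 2.15 of \cite{GHigh}, but they are of independent interest. In the vorticity they reduce to the familiar double commutator computation for a transport operator \cite{GK,CFH,LC}. This also removes the term $\varepsilon\norm{f}^2_{A^{(m+1)/2}}$ from the first of them, as was done on the torus in \cite{GClosed}.

\begin{proposition}
Let $m \geq 2$, assume (\ref{xi}), and let $f \in D(A^{\frac{m+2}{2}})$. Then $\lp B_if$ and $\lp B_i^2f$ lie in $D(A^{\frac m2})$, and
\begin{align*}
\inner{\lp B_i^2f}{f}_{A^{m/2}} + \norm{\lp B_if}_{A^{m/2}}^2 &\leq c\norm{\xi_i}_{W^{m,\infty}}^2\norm{f}_{A^{m/2}}^2,\\
\left|\inner{\lp B_if}{f}_{A^{m/2}}\right| &\leq c\norm{\xi_i}_{W^{m,\infty}}\norm{f}_{A^{m/2}}^2,
\end{align*}
where $c$ depends only on $\dom$ and $m$.
\end{proposition}

\begin{proof}
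Write $L = L_i$ and $w = \curl f \in H_{\beta+2}$. Both $w$ and $Lw$ lie in $W^{\beta+1,2}$, so $Lw$ and $L^2w$ lie in $H_\beta$ by (\ref{mapping}). Lemmas \ref{dictionary} and \ref{translation} give the first claim, and turn the two left sides into $\inner{L^2w}{w}_\beta + \norm{Lw}_\beta^2$ and $|\inner{Lw}{w}_\beta|$.

On $H_\beta$ we have $\inner{\cdot}{\cdot}_\beta = \inner{Q\,\cdot}{Q\,\cdot}$, where $Q = \Delta^{\beta/2}$ for even $\beta$ and $Q = \nabla\Delta^{(\beta-1)/2}$ for odd $\beta$. Let $L$ act on vectors componentwise, and put $R = QL - LQ$. By (\ref{skew}), $\inner{QLw}{Qw} = \inner{Rw}{Qw}$ and
\[ \inner{QL^2w}{Qw} + \norm{QLw}^2 = \inner{QLw}{Rw} + \inner{RLw}{Qw} = \norm{Rw}^2 + \inner{(RL-LR)w}{Qw}. \]
Taking a commutator with $L$ does not raise the order of a differential operator, so $R$ and $RL - LR$ have order at most $\beta$. Their coefficients are respectively linear and quadratic in the derivatives of $\xi_i$ of order at most $\beta+1 = m$. Both bounds follow from Cauchy-Schwarz.
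\end{proof}

\end{document}
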